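\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rank}{\mathsf{r}}
\newcommand{\LieA}{\mathfrak{a}}
\newcommand{\cone}{\mathcal{L}_\Gamma}
\newcommand{\BMS}{m_{\mathsf{v}}^{\mathrm{BMS}}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\uu}{\mathsf{u}}
\newcommand{\ww}{\mathsf{w}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\inv}{\mathsf{i}}
\newcommand{\Cor}{\mathcal{C}}
\newcommand{\Cc}{C_{\mathrm{c}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
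\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Local mixing without coding]{Local mixing on Anosov homogeneous spaces without symbolic coding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a Zariski dense subgroup of a connected semisimple real algebraic group $G$ which is Anosov with respect to a minimal parabolic subgroup. We give a short proof of the theorem of Chow--Sarkar that the diagonal flows on $\Gamma\backslash G$ in the interior directions of the limit cone are locally mixing for the Bowen--Margulis--Sullivan measures. Transverse deviations and the uniform Gaussian bound are included. In place of a Markov section, we use a Markov chain defined by a partition of unity on the limit set.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
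\tableofcontents

\section{Introduction}

Let $G$ be a connected semisimple real algebraic group, $P=MAN$ a minimal parabolic subgroup, $\LieA$ the Lie algebra of $A$, and $\rank=\dim\LieA$. Write $a_z=\exp(z)$ for $z\in\LieA$. Let $\Gamma<G$ be a Zariski dense \emph{Anosov subgroup}. This means that $\Gamma$ is discrete and Gromov hyperbolic, and that some continuous equivariant map from $\partial\Gamma$ to $\mathcal F=G/P$ takes distinct points to opposite flags \cite{GW12}.

A vector $\vv$ in the interior of the limit cone $\cone$ determines a linear form $\psi=\psi_\vv$, tangent to the growth indicator at $\vv$, and a Bowen--Margulis--Sullivan (BMS) measure $\BMS$ on $\Gamma\backslash G$. The support of $\BMS$ is a disjoint union of closed $A$-invariant sets $\Omega_{[m]}$, indexed by a finite group $M_\Gamma\backslash M$. The definitions are in Section~\ref{sec:prelim}. For $\phi_1,\phi_2\in\Cc(\Gamma\backslash G)$ and $z\in\LieA$, put
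\begin{align*}
\Cor_{\phi_1,\phi_2}(z)&=\int_{\Gamma\backslash G}\phi_1(xa_z)\phi_2(x)\,d\BMS(x),\\
\mathcal M(\phi_1,\phi_2)&=\sum_{[m]\in M_\Gamma\backslash M}\BMS|_{\Omega_{[m]}}(\phi_1)\cdot\BMS|_{\Omega_{[m]}}(\phi_2).
\end{align*}
Our purpose is to give a simple proof of the following local mixing theorem.

\begin{theorem}[{Chow--Sarkar \cite[Theorem 1.2]{CS23}}]\label{thm:main}
For each $\vv\in\interior(\cone)$ there is $\kappa_\vv>0$ such that
\[
\lim_{t\to+\infty}t^{\frac{\rank-1}{2}}\Cor_{\phi_1,\phi_2}(t\vv)=\kappa_\vv\mathcal M(\phi_1,\phi_2)
\qquad\text{for all }\phi_1,\phi_2\in\Cc(\Gamma\backslash G).
\]
\end{theorem}

Applications to counting and to matrix coefficients \cite{ELO23} require control of deviations from the ray $\R_{>0}\vv$. We therefore prove the following statement, whose case $\ww=0$ is Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:uniform}
Let $\vv\in\interior(\cone)$. There are $\kappa_\vv>0$, $c\in(0,1)$, and an inner product $\langle\cdot,\cdot\rangle_*$ on $\LieA$ with the following properties. Set $I(\ww)=\|\ww\|_*^2-\langle\ww,\vv\rangle_*^2/\|\vv\|_*^2$. For all $\phi_1,\phi_2\in\Cc(\Gamma\backslash G)$:
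\begin{enumerate}
\item we have
\[
\lim_{t\to+\infty}\ \sup_{\ww\in\ker\psi}\Bigl|t^{\frac{\rank-1}{2}}\Cor_{\phi_1,\phi_2}(t\vv+\ww)-\kappa_\vv e^{-I(\ww)/t}\mathcal M(\phi_1,\phi_2)\Bigr|=0;
\]
\item there is $\kappa_\vv(\phi_1,\phi_2)>0$ such that for all $t\geq1$ and $\ww\in\ker\psi$,
\[
t^{\frac{\rank-1}{2}}|\Cor_{\phi_1,\phi_2}(t\vv+\ww)|\leq\kappa_\vv(\phi_1,\phi_2)e^{-cI(\ww)/t}.
\]
\end{enumerate}
\end{theorem}

Substituting $\ww=r(t)\uu$ gives the refined form of the theorem, \cite[Theorem 1.3]{CS23}.

\begin{corollary}\label{cor:deviation}
Let $r$ be a positive function with $r(t)^2/t\to\ell\in[0,+\infty]$ as $t\to+\infty$. For all $\uu\in\ker\psi$, with the convention $+\infty\cdot0=0$,
\[
\lim_{t\to+\infty}t^{\frac{\rank-1}{2}}\Cor_{\phi_1,\phi_2}(t\vv+r(t)\uu)=\kappa_\vv e^{-\ell I(\uu)}\mathcal M(\phi_1,\phi_2).
\]
Moreover:
\begin{enumerate}
\item if $\ell>0$ and $\ell'=c\min(\ell/2,1)$, then there is $T_r>0$ such that the expression under the limit has modulus at most $\kappa_\vv(\phi_1,\phi_2)e^{-\ell'I(\uu)}$ for all $t\geq T_r$ and $\uu\in\ker\psi$;
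\item the convergence is uniform on compact subsets of $\ker\psi$ if $\ell<+\infty$, and on compact subsets of $\ker\psi\setminus\{0\}$ if $\ell=+\infty$.
\end{enumerate}
\end{corollary}

\begin{remark}
The origin is not excluded in \cite[Theorem 1.3(2)]{CS23}, but it has to be when $\ell=+\infty$. Indeed, if $\rank\geq2$ and $\mathcal M(\phi_1,\phi_2)\neq0$, then the limit is discontinuous at $\uu=0$, while the correlations are continuous. Theorem~\ref{thm:uniform}(1) is uniform in all cases.
\end{remark}

\begin{remark}
A further bound, which is not part of the two theorems just cited, is listed in \cite[Theorem 7.1(1)]{CS23}. Its exponent is $-2(\|z\|_*\|\vv\|_*-\langle z,\vv\rangle_*)$, where $z=t\vv+\ww$. The bracket is $O(I(\ww)/t)$, so Theorem~\ref{thm:uniform}(2) gives this bound for $t\geq1$ with some positive constant in place of $2$. We do not claim the constant $2$.
\end{remark}

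In rank one, Theorem~\ref{thm:main} is due to Babillot \cite{Bab02} for $M$-invariant functions and to Winter \cite{Win15} on $\Gamma\backslash G$. Oh--Pan \cite{OP19} introduced the term local mixing in their work on abelian covers. In higher rank, $M$-invariant functions were treated by Thirion \cite{Thi09} for ping-pong groups and by Sambarino \cite{Sam15,Sam24} for Anosov representations. The proof in \cite{CS23} builds a Markov section for a flow on a compact quotient of $\supp\BMS$, and then applies thermodynamic formalism and renewal theory.

More recently, Edwards--Lee--Oh \cite{ELO26} adapted that proof to other parabolic subgroups. Kim--Oh--Pan \cite{KOP26} treated groups with cusps by a countable Markov coding, and Guedes Bonthonneau--Lefeuvre--Weich \cite{GLW26} developed a microlocal approach. The last two papers obtain asymptotic expansions on $\Gamma\backslash G/M$ under additional hypotheses. We do not pursue these extensions.

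\subsection*{On the proofs}
Cover the limit set by finitely many open sets, on each of which an element $s^{-1}\in\Gamma$ is expanding. Let $\{\chi_s\}$ be a partition of unity for this cover, and move $g\in G$ to $s^{-1}g$ with probability $\chi_s(gP)$. \emph{This Markov chain does not move the point $\Gamma g$.} So we may stop it whenever we like without changing a correlation. The resulting identity, Lemma~\ref{lem:stop}, replaces the Markov section and the suspension model. Overlaps in the cover do no harm, and we simply add group elements until the chain is irreducible.

Since the identity is exact and the chain is driven by $gP$ alone, the correlations are governed by the potential $\sum_n\mathsf L^n$ of a transfer operator on $G/N$. We write the potential as $\int_0^\infty e^{\tau(\mathsf L-1)}\,d\tau$. Then only the eigenvalue $1$ matters, and the other eigenvalues of modulus one, which need separate treatment in \cite{CS23}, play no role. All Fourier integrals have bounded integrands, and a real shift of the frequency gives the Gaussian bound. Finally, we identify the limit by integrating the correlation over $\ker\psi$. Thus we never need to recognize $\BMS$ as an equilibrium state, or to know its ergodic components.

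The facts we quote about $\Gamma$ are the background results stated in Section~\ref{sec:prelim} and at the start of Section~\ref{sec:anosov}. From operator theory we use Hennion's theorem and analytic perturbation of a simple eigenvalue. No result proved in \cite{CS23} is used.

Several ingredients are borrowed. Expanding covers of limit sets go back to Sullivan \cite{Sul85}, and appear for Anosov groups in \cite{KLP17}. Transfer operators formed from weighted contractions were studied by Ruelle \cite{Rue90}. Section~\ref{sec:spectra} follows the spectral method of Nagaev and Guivarc'h \cite{GH88}. Proposition~\ref{pro:renewal} is a renewal theorem of the kind proved by Babillot \cite{Bab88} and Guibourg--Herv\'e \cite{GH13}. Its proof uses the classical devices of Poissonization, exponential tilting, and band-limited approximation \cite{Bre68}. Replacing a test function by one that is constant on stable leaves is also standard, and is done in \cite{CS23} as well. What we believe to be new is the reduction of local mixing to this chain, and the identification of the limit.

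\subsection*{Organization of the paper}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:anosov} extracts two lemmas from the Anosov property. The chain is constructed in Section~\ref{sec:chain} and its transfer operators are studied in Section~\ref{sec:spectra}. Theorem~\ref{thm:uniform} is proved in Section~\ref{sec:mixing}.

\section{Preliminaries}\label{sec:prelim}

Let $G=KAN$ be an Iwasawa decomposition with $M=Z_K(A)$. Let $\LieA^+$ be the closed Weyl chamber for which $\log N$ is the sum of the positive root spaces, and let $N^+$ be opposite to $N$. Let $w_0\in K$ represent the longest Weyl element, and put $\inv=-\Ad_{w_0}|_{\LieA}$. For $g\in G$ write $g^+=gP$ and $g^-=gw_0P$. The pairs of opposite flags are the pairs $(g^+,g^-)$, and they form the space $G/AM$. We fix a Euclidean norm on $\LieA$, a bi-invariant Riemannian metric $d$ on $K$, and the quotient metric $d$ on $\mathcal F=K/M$.

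The action of $G$ on $K=G/AN$ and the Iwasawa cocycle $\sigma\colon G\times\mathcal F\to\LieA$ are defined by
\[
gk\in(g\cdot k)\,a_{\sigma(g,k^+)}N.
\]
This action commutes with right multiplication by $M$. A sequence $z_n\in\LieA$ \emph{diverges regularly} if $\alpha(z_n)\to+\infty$ for all positive roots $\alpha$. In that case conjugation by $a_{z_n}$ contracts $N^+$, and conjugation by $a_{-z_n}$ contracts $N$, uniformly on compact sets.

\begin{lemma}\label{lem:contract}
Let $g_n=p_na_{z_n}q_n^{-1}$, where $p_n\to p$ and $q_n\to q$ in $G$ and $z_n$ diverges regularly. If $\xi_n\in\mathcal F$ converges to a flag opposite to $q^-$, then
\[
g_n\xi_n\to p^+,\qquad\|d_{\xi_n}g_n\|\to0,\qquad\sigma(g_n,\xi_n)=z_n+O(1).
\]
\end{lemma}

\begin{proof}
For large $n$ we have $\xi_n=(q_nh_n)^+$ with $h_n\in N^+$ bounded. Replacing $q_n$ by $q_nh_n$ and $p_n$ by $p_na_{z_n}h_na_{-z_n}$, we may assume that $\xi_n=q_n^+$. Now $a_z$ fixes $e^+$, it satisfies $\sigma(a_z,e^+)=z$, and its derivative at $e^+$ is diagonal with eigenvalues $e^{-\alpha(z)}$.
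\end{proof}

\subsection{Limit set and limit cone}
The \emph{limit set} $\Lambda$ is the set of $\xi\in\mathcal F$ such that $\delta_\xi$ is a limit of $\Gamma$-translates of the $K$-invariant probability measure. The \emph{limit cone} $\cone$ is the asymptotic cone of $\mu(\Gamma)$, where $\mu\colon G\to\LieA^+$ is the Cartan projection; it satisfies $\inv(\cone)=\cone$. By Benoist \cite{Ben97}, $\Lambda$ is infinite and is the unique minimal $\Gamma$-set in $\mathcal F$, and $\Gamma$ contains a conjugate of an element of $\exp(\interior\LieA^+)M$.

Quint's \emph{growth indicator} $\psi_\Gamma\colon\LieA\to\R\cup\{-\infty\}$ is homogeneous and upper semicontinuous. It is nonnegative on $\cone$, positive on $\interior(\cone)$, and $-\infty$ outside $\cone$ \cite{Qui02b}. A linear form $\psi'$ is \emph{tangent} to $\psi_\Gamma$ at $z\neq0$ if $\psi'\geq\psi_\Gamma$ and $\psi'(z)=\psi_\Gamma(z)$.

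\subsection{Patterson--Sullivan and BMS measures}
A \emph{$\psi'$-Patterson--Sullivan (PS) measure} is a probability measure $\nu'$ on $\Lambda$ such that
\begin{equation}\label{eq:conformal}
\int\varphi(\gamma\xi)e^{-\psi'(\sigma(\gamma,\xi))}\,d\nu'(\xi)=\int\varphi\,d\nu'
\qquad\text{for all $\gamma\in\Gamma$ and $\varphi\in C(\Lambda)$}.
\end{equation}
It has full support, by minimality. Such a measure exists whenever $\psi'$ is tangent to $\psi_\Gamma$ at a point of $\interior(\LieA^+)$ \cite[Theorem 8.4]{Qui02a}.

Fix $\vv\in\interior(\cone)$, the form $\psi$ tangent at $\vv$, and PS measures $\nu$ for $\psi$ and $\check\nu$ for $\psi\circ\inv$. Put
\[
\tilde\Omega=\{g\in G:g^+,g^-\in\Lambda\}.
\]
The measure $\BMS$ is induced by a left $\Gamma$-invariant and right $AM$-invariant Radon measure on $\tilde\Omega$. In the coordinates $(g^+,g^-,z)$ on $G/M$, where $z=\sigma(g,e^+)$, that measure is $J(g^+,g^-)\,d\nu(g^+)\,d\check\nu(g^-)\,dz$. Here $J=\exp\psi\bigl(-\sigma(g^{-1},g^+)-\inv\sigma(g^{-1},g^-)\bigr)$, but we only use that $J$ is positive and continuous.

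\subsection{Minimal sets and coordinates}
Let $\Lambda_0$ be a minimal $\Gamma$-set in $G/P^\circ$, where $P^\circ$ is the identity component of $P$, and let $M_\Gamma$ be its stabilizer in $M$. The following theorem is due to Guivarc'h--Raugi \cite{GR07}. It is stated in this form in \cite[Section 3]{LO24}.

\begin{theorem}\label{thm:GR}
The subgroup $M_\Gamma$ is normal in $M$, contains $M^\circ$, and does not depend on $\Lambda_0$. The preimage of $\Lambda$ in $G/P^\circ$ is the disjoint union of the sets $\Lambda_0m$, $[m]\in M_\Gamma\backslash M$. If $g_0^{-1}\Gamma g_0$ meets $\exp(\interior\LieA^+)M$, then
\[
\{b\in AM:g_0^{-1}\Gamma g_0\cap N^+bN\neq\varnothing\}
\]
generates a dense subgroup of $AM_\Gamma$.
\end{theorem}

Define
\[
\hat\Lambda=\{k\in K:kP^\circ\in\Lambda_0\},\qquad
Y=\hat\Lambda AN/N\cong\hat\Lambda\times\LieA,\qquad
\tilde\Omega_0=\tilde\Omega\cap\hat\Lambda AN,
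\]
and set $\Omega_0=\Gamma\backslash\tilde\Omega_0$ and $\Omega_{[m]}=\Omega_0m$. Thus $Y$ is a principal $AM_\Gamma$-bundle over $\Lambda$, with projection $y\mapsto y^+$. The group $\Gamma$ acts on $Y$ by $\gamma(k,z)=(\gamma\cdot k,z+\sigma(\gamma,k^+))$. We also write $\nu$ for the $M_\Gamma$-invariant lift of $\nu$ to $\hat\Lambda$. It has full support and satisfies \eqref{eq:conformal}. Integrals over $Y$ are taken with respect to $d\nu(k)\,dz$.

We give $g=ka_zn\in\tilde\Omega_0$ the coordinates $(k,z,g^-)$. Right multiplication by $A$ translates $z$. Let $\mm=\BMS|_{\Omega_0}$. After absorbing a constant into $J$, its lift to $\tilde\Omega_0$ is
\begin{equation}\label{eq:product}
d\tilde\mm(k,z,\eta)=J(k^+,\eta)\,d\nu(k)\,dz\,d\check\nu(\eta).
\end{equation}
We call $\height(g)=\psi(z)$ the \emph{height} of $g$, and we put $\Delta(g)=d(g^+,g^-)$. Functions on $Y$ and on $\Omega_0$ are also viewed as functions on $\tilde\Omega_0$.

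\section{Anosov subgroups}\label{sec:anosov}

The boundary map identifies $\partial\Gamma$ with $\Lambda$. We use the Anosov property through three known facts.
\begin{enumerate}
\item[(A1)] Distinct points of $\Lambda$ are opposite.
\item[(A2)] For each $\xi\in\Lambda$ there are distinct elements $\gamma_n\in\Gamma$ and points $\xi_1\neq\xi_2$ in $\Lambda$ such that $\gamma_n^{-1}\xi\to\xi_1$ and $\gamma_n^{-1}\eta\to\xi_2$ for all $\eta\in\Lambda\setminus\{\xi\}$. This holds on the boundary of any hyperbolic group \cite{Bow99}.
\item[(A3)] We have $\cone\setminus\{0\}\subset\interior(\LieA^+)$. The tangent form $\psi$ at $\vv$ is unique, and it is positive on $\cone\setminus\{0\}$; see \cite{Sam14} and \cite[Propositions 4.6 and 4.11]{PS17}.
\end{enumerate}
By (A1), the coordinates $(k,z,\eta)$ range over all triples in $\hat\Lambda\times\LieA\times\Lambda$ with $\eta\neq k^+$. Hence, for $\delta>0$,
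\[
\mathcal B_\delta:=\{g\in\tilde\Omega_0:\Delta(g)\geq\delta\}=Q_\delta A,
\]
where $Q_\delta=\{(k,0,\eta):d(k^+,\eta)\geq\delta\}$ is compact.

Say that $z_n\to\infty$ \emph{along $\cone$} if $\|z_n\|\to\infty$ and all accumulation points of $z_n/\|z_n\|$ lie in $\cone$. By (A3), such a sequence diverges regularly and satisfies $\psi(z_n)\to+\infty$. The next two lemmas are known (cf. \cite{LO23} and \cite[Section 3]{ELO26}), and we include their short proofs.

\begin{lemma}\label{lem:returns}
Let $Q\subset\tilde\Omega$ be compact and $Z(Q)=\{z\in\LieA:\Gamma Q\cap Qa_z\neq\varnothing\}$. Every unbounded sequence in $Z(Q)$ has a subsequence such that $z_n$ or $-z_n$ tends to infinity along $\cone$. In particular, subsets of $Z(Q)$ on which $\psi$ is bounded are bounded, and sequences in $Z(Q)$ with $\psi(z_n)\to+\infty$ diverge regularly.
\end{lemma}

\begin{proof}
Write $\gamma_n=p_na_{z_n}q_n^{-1}$ with $\gamma_n\in\Gamma$ and $p_n,q_n\in Q$. Pass to a subsequence such that $\|z_n\|\to\infty$, $p_n\to p$, $q_n\to q$, and $z_n=\Ad_wz_n'$ with $z_n'\in\LieA^+$ and a fixed $w\in N_K(A)$. Then $\gamma_n=(p_nw)a_{z_n'}(q_nw)^{-1}$. So $z_n'=\mu(\gamma_n)+O(1)$ tends to infinity along $\cone$. By Lemma~\ref{lem:contract}, $\gamma_n\xi\to(pw)^+$ for almost every $\xi\in\mathcal F$, whence $(pw)^+\in\Lambda$. By (A1), this flag is equal or opposite to $p^+$. The Bruhat decomposition gives $w\in M$ or $w\in w_0M$, that is, $z_n=z_n'$ or $z_n=-\inv(z_n')$.
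\end{proof}

\begin{lemma}\label{lem:recurrence}
For every $g\in\tilde\Omega$ there are elements $\gamma_n=ga_{z_n}q_n^{-1}$ of $\Gamma$ such that $q_n$ converges in $\tilde\Omega$ and $z_n\to\infty$ along $\cone$.
\end{lemma}

\begin{proof}
Apply (A2) to $\xi=g^+$. By (A1), $\gamma_n^{-1}gAM$ converges in $G/AM$. So we can choose $z_n$ such that a subsequence of $q_n=\gamma_n^{-1}ga_{z_n}$ converges to some $q\in\tilde\Omega$, with $q^+=\xi_1$. The sequence $z_n$ is unbounded since $\Gamma$ is discrete. Suppose that a subsequence of $-z_n$ tends to infinity along $\cone$. Lemma~\ref{lem:contract}, applied to $\gamma_n^{-1}=q_na_{-z_n}g^{-1}$, then gives $\gamma_n^{-1}\eta\to\xi_1$ for $\eta\in\Lambda\setminus\{g^+,g^-\}$. This contradicts (A2), so Lemma~\ref{lem:returns} finishes the proof.
\end{proof}

\section{A Markov chain on the limit set}\label{sec:chain}

\subsection{Contracting branches}
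For $s\in\Gamma$, define an open subset of $\Lambda$ by
\[
D_s=\{\xi\in\Lambda:\|d_\xi s\|<\tfrac13\text{ and }\psi(\sigma(s,\xi))>1\}.
\]
For any finite $S\subset\Gamma$, uniform continuity of the derivatives on $\mathcal F$ gives $\delta_0>0$ such that
\begin{equation}\label{eq:half}
d(s\xi,s\eta)\leq\tfrac12d(\xi,\eta)
\qquad\text{if $s\in S$, $\xi\in D_s$, and $d(\xi,\eta)\leq\delta_0$}.
\end{equation}

\begin{proposition}\label{pro:branches}
There is a finite set $S\subset\Gamma$ such that:
\begin{enumerate}
\item the sets $sD_s$, $s\in S$, cover $\Lambda$;
\item if a function $H$ on $Y$ satisfies $H(sy)=H(y)$ whenever $s\in S$ and $y^+\in D_s$, then $H$ is $\Gamma$-invariant;
\item if $X\subset\Lambda$ is closed and nonempty, and $s(X\cap D_s)\subset X$ for all $s\in S$, then $X=\Lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
Given $\xi\in\Lambda$, take $g\in\tilde\Omega$ with $g^+=\xi$. Let $\gamma_n$ and $q_n\to q$ be as in Lemma~\ref{lem:recurrence}. Lemma~\ref{lem:contract} gives two facts.
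\begin{enumerate}
\item[(a)] For every $\gamma\in\Gamma$, the point $\gamma_n^{-1}\xi=q_n^+$ lies in $D_{\gamma\gamma_n}$ for large $n$.
\item[(b)] Let $\eta\in\Lambda$, and choose $\gamma\in\Gamma$ with $\gamma\eta\neq q^-$. Then $\eta\in D_{\gamma_n\gamma}$ for large $n$, and $\gamma_n\gamma\eta\to\xi$.
\end{enumerate}

Let $\Sigma\ni e$ be a finite generating set of $\Gamma$. By (a) and compactness, there is a finite set $S_0\subset\Gamma$ such that each $\xi\in\Lambda$ admits $s\in S_0$ with $s^{-1}\xi\in\bigcap_{\gamma\in\Sigma}D_{\gamma s}$. Every $S\supset\Sigma S_0$ satisfies (1). It also satisfies (2): choosing $s$ for $\xi=y^+$, we get $H(y)=H(s^{-1}y)=H(\gamma y)$ for all $\gamma\in\Sigma$.

Next choose $\delta_1>0$ so small that \eqref{eq:half} holds for $S_0$ with $\delta_1$ in place of $\delta_0$, and that each $\xi\in\Lambda$ admits $s\in S_0$ with $\Lambda\cap B(s^{-1}\xi,\delta_1)\subset D_s$. Cover $\Lambda$ by finitely many nonempty open subsets $V$ of diameter less than $\delta_1$. For each $V$, the open sets $D_s\cap s^{-1}V$, $s\in\Gamma$, cover $\Lambda$ by (b). Let $S$ consist of $\Sigma S_0$ and the indices of a finite subcover for each $V$.

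If $X$ is as in (3), then $X$ meets every $V$. So $R=\max_{\xi\in\Lambda}d(\xi,X)$ is less than $\delta_1$. Given $\xi\in\Lambda$, choose $s\in S_0$ as in the definition of $\delta_1$, and $\eta\in X$ with $d(s^{-1}\xi,\eta)\leq R$. Then $\eta\in D_s$, so $s\eta\in X$ and $d(\xi,s\eta)\leq R/2$. Hence $R=0$.
\end{proof}

\subsection{Stopping the chain}
Fix $S$ as in Proposition~\ref{pro:branches} and $\delta_0$ as in \eqref{eq:half}. Normalizing the distances to the complements of the sets $sD_s$, we obtain Lipschitz functions $\chi_s\geq0$ on $\Lambda$ with $\sum_{s\in S}\chi_s=1$ and $\{\chi_s>0\}=sD_s$. Define
\[
\mathcal P\Phi(g)=\sum_{s\in S}\chi_s(g^+)\Phi(s^{-1}g)
\]
for functions $\Phi$ on $\tilde\Omega_0$ or on $Y$. Call $g\mapsto s^{-1}g$ a \emph{move} if $\chi_s(g^+)>0$. By the definition of $D_s$ and \eqref{eq:half}, there is a constant $B$ such that every move satisfies
\begin{equation}\label{eq:move}
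1\leq\height(g)-\height(s^{-1}g)\leq B,\qquad
\Delta(s^{-1}g)\geq\min(\delta_0,2\Delta(g)).
\end{equation}
In particular, moves preserve $\mathcal B_\delta$ for all $\delta\leq\delta_0$.

For $T\in\R$, let $1_T$ be the indicator function of $\{\height\geq T\}$, and put
\[
\beta_T=1_T-\mathcal P1_T.
\]
This is the probability that the next move crosses the level $T$. It is a function on $Y$ with values in $[0,1]$, and it vanishes outside $\{T\leq\height\leq T+B\}$.

\begin{lemma}\label{lem:stop}
If $\phi$ is a $\Gamma$-invariant function on $\tilde\Omega_0$, then
\[
\phi(g)=\sum_{n\geq0}\mathcal P^n(\beta_T\phi)(g)\qquad\text{whenever }\height(g)\geq T.
\]
\end{lemma}

\begin{proof}
By invariance, $\mathcal P^n(\beta_T\phi)=\phi\cdot(\mathcal P^n1_T-\mathcal P^{n+1}1_T)$. The sum telescopes, and $\mathcal P^n1_T(g)=0$ for large $n$ by \eqref{eq:move}.
\end{proof}

The chain also supplies the function that will be used to identify the limit. Let $d\ww$ be a Lebesgue measure on $\ker\psi$, understood as the unit mass if $\rank=1$.

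\begin{lemma}\label{lem:phi0}
There is $\phi_0\in\Cc(\Omega_0)$ with $\phi_0\geq0$ and $\int_{\ker\psi}\phi_0(xa_\ww)\,d\ww=1$ for all $x\in\Omega_0$.
\end{lemma}

\begin{proof}
Let $g\in\tilde\Omega_0$. Applying Lemma~\ref{lem:recurrence} to $gw_0$, we find that $\Gamma g$ contains points $q_nw_0^{-1}a_{\inv(z_n)}$. Their heights tend to $+\infty$, and $\Delta$ is bounded below on them. Starting at the $n$th point, make moves until the height lies in $[0,B]$. The number of moves tends to infinity with $n$. So by \eqref{eq:move}, $\Gamma g$ meets $\mathcal B_{\delta_0}\cap\{0\leq\height\leq B\}$.

It follows that some compact subset of $\Omega_0$ meets every orbit of $\exp(\ker\psi)$. Take a nonnegative $\phi\in\Cc(\Omega_0)$ which is positive on this set. The action of $\exp(\ker\psi)$ is proper by Lemma~\ref{lem:returns}. So $x\mapsto\int_{\ker\psi}\phi(xa_\ww)\,d\ww$ is positive, continuous, and invariant. Divide $\phi$ by it.
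\end{proof}

\section{Spectra of the transfer operators}\label{sec:spectra}

\subsection{Transfer operators}
Put $p_s(\xi)=\chi_s(s\xi)e^{-\psi(\sigma(s,\xi))}$, which is positive exactly on $D_s$. By \eqref{eq:conformal}, the operator
\[
\mathsf Lf(y)=\sum_{s\in S}p_s(y^+)f(sy)
\]
on functions on $Y$ is dual to $\mathcal P$:
\begin{equation}\label{eq:dual}
\int_Yf\cdot\mathcal P\Phi=\int_Y\mathsf Lf\cdot\Phi.
\end{equation}
It commutes with translations of $z$. For $\zeta\in\LieA^*_\C$ and a function $\varphi$ on $\hat\Lambda$, we have $\mathsf L(\varphi\otimes e^\zeta)=L_\zeta\varphi\otimes e^\zeta$, where
\[
L_\zeta\varphi(k)=\sum_{s\in S}p_s(k^+)e^{\zeta(\sigma(s,k^+))}\varphi(s\cdot k).
\]
Again by \eqref{eq:conformal}, $\nu(L_0\varphi)=\nu(\varphi)$.

Let $E\subset C^\infty(M_\Gamma)$ be a finite-dimensional subspace containing the constants. Let $\mathcal H_E$ be the Banach space of Lipschitz functions $\varphi\colon\hat\Lambda\to\C$ such that $m\mapsto\varphi(km)$ lies in $E$ for every $k$. Then $\zeta\mapsto L_\zeta$ is a holomorphic family of bounded operators on $\mathcal H_E$. We view elements of $\mathcal H_\C$ as functions on $\Lambda$. Every matrix coefficient of a finite-dimensional representation of $K$ restricts to an element of some $\mathcal H_E$, so $\bigcup_E\mathcal H_E$ is dense in $C(\hat\Lambda)$.

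We use Hennion's theorem \cite{Hen93} in the following form. Let $L$ be an operator on $\mathcal H_E$ which is bounded for both the Lipschitz norm and the supremum norm. If $\Lip(L^n\varphi)\leq r_n\Lip(\varphi)+C_n\|\varphi\|_\infty$ for all $n$ and $\varphi$, then the essential spectral radius of $L$ is at most $\liminf r_n^{1/n}$. That is, spectral values of larger modulus are isolated eigenvalues of finite algebraic multiplicity.

\begin{lemma}\label{lem:LY}
Let $\varrho=\lim\|L_0^n1\|_\infty^{1/n}$. For $\theta\in\LieA^*$, the essential spectral radius of $L_{i\theta}$ on $\mathcal H_E$ is at most $\varrho/2$.
\end{lemma}

\begin{proof}
We verify the hypothesis with $r_n=2^{-n}\|L_0^n1\|_\infty$. Implied constants may depend on $n$, $\theta$, and $E$. The function $L_{i\theta}^n\varphi(k)$ is a sum of terms $W(k^+)\varphi(\gamma\cdot k)$, one for each word $\gamma=s_n\cdots s_1$ in $S$. The weights $W$ are Lipschitz and $\sum|W|=L_0^n1$. Their variation contributes $O(\|\varphi\|_\infty)$ to the Lipschitz constant, and so do pairs of points at distance bounded below.

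So let $d(k,k')$ be small and $W(k^+)\neq0$. Put $k_1=\gamma\cdot k$ and $k_2=\gamma\cdot k'$, and choose $m\in M$ with $d(k_1,k_2m)=d(k_1^+,k_2^+)$. By \eqref{eq:half}, this distance is at most $2^{-n}d(k,k')$. Moreover $d(e,m)\leq2d(k_1,k_2)=O(d(k,k'))$, so $m\in M^\circ$. Since $E$ is finite-dimensional, $|\varphi(k_2m)-\varphi(k_2)|=O(\|\varphi\|_\infty d(e,m))$. Therefore
\[
|\varphi(k_1)-\varphi(k_2)|\leq\bigl(2^{-n}\Lip(\varphi)+O(\|\varphi\|_\infty)\bigr)d(k,k').\qedhere
\]
\end{proof}

\subsection{A density tool}
Theorem~\ref{thm:GR} enters through the following variant of the Hopf argument (cf. \cite[Section 4]{LO24}).

\begin{lemma}\label{lem:constant}
Let $\theta\in\LieA^*$ and $\varphi\in C(\hat\Lambda)$. If $H=\varphi\otimes e^{i\theta}$ is $\Gamma$-invariant, then it is constant.
\end{lemma}

\begin{proof}
View $H$ as a right $N$-invariant function on $\hat\Lambda AN$. Choose $\gamma_0=g_0b_0g_0^{-1}\in\Gamma$ with $b_0\in\exp(\interior\LieA^+)M$. Then $g_0^+\in\Lambda$. After multiplying $g_0$ on the right by an element of $M$, we may assume that $g_0N\in Y$.

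Suppose that $\gamma\in\Gamma$ and $g_0^{-1}\gamma g_0\in n^+b_1N$, with $n^+\in N^+$ and $b_1\in AM$. By Theorem~\ref{thm:GR}, $b_0$ and $b_1$ lie in $AM_\Gamma$. Put $n_j=b_0^jn^+b_0^{-j}$, so that $n_j\to e$ as $j\to+\infty$. For $b\in AM_\Gamma$, invariance gives
\[
H(g_0b)=H(\gamma_0^j\gamma g_0b)=H(g_0n_jb_0^jb_1b),\qquad
H(g_0b_1b)=H(g_0b_0^jb_1b).
\]
The difference of the right hand sides tends to $0$. Indeed, the $A$-component of $b_0^jb_1b$ multiplies both by the same number of modulus one, and its $M_\Gamma$-component stays in a compact set. Thus $H(g_0b_1b)=H(g_0b)$. By Theorem~\ref{thm:GR}, $H$ is constant on the fiber of $Y$ over $g_0^+$. The $\Gamma$-orbit of this fiber is dense, since $\Lambda$ is minimal.
\end{proof}

\subsection{Spectra}

\begin{proposition}\label{pro:spectrum}
There is a positive $h\in\mathcal H_\C$ with $L_0h=h$ and $\nu(h)=1$. For $\theta\in\LieA^*$, the spectrum of $L_{i\theta}$ on $\mathcal H_E$ lies in the closed unit disk. It contains $1$ only if $\theta=0$, and then $1$ is an isolated, algebraically simple eigenvalue.
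\end{proposition}

\begin{proof}
If $L_{i\theta}\varphi=\lambda\varphi$ with $\varphi\neq0$, then $|\lambda||\varphi|\leq L_0|\varphi|$. Integrating gives $|\lambda|\leq1$. If $|\lambda|=1$, it also gives $L_0|\varphi|=|\varphi|$, because $\nu$ has full support.

The spectral radius of $L_0$ on $\mathcal H_\C$ is at least $\varrho$, and $\varrho\geq1$ since $\nu(L_0^n1)=1$. By Lemma~\ref{lem:LY}, $L_0$ has an eigenfunction $\varphi\in\mathcal H_\C$ whose eigenvalue has modulus at least $\varrho$. Hence $\varrho=1$, and $h=|\varphi|/\nu(|\varphi|)$ is fixed by $L_0$. The zero set of $h$ is empty by Proposition~\ref{pro:branches}(3).

Now each $L_{i\theta}$ has essential spectral radius at most $\frac12$, and it remains to study the eigenvalue $1$. Suppose that $L_{i\theta}(h\varphi)=h\varphi$ with $\varphi\neq0$. Then
\[
\varphi(k)=\sum_{s\in S}\frac{p_s(k^+)h(sk^+)}{h(k^+)}\,e^{i\theta(\sigma(s,k^+))}\varphi(s\cdot k)
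\]
is a convex combination, so $h|\varphi|^2\leq L_0(h|\varphi|^2)$. The two sides have the same integral and are therefore equal. By strict convexity, $e^{i\theta(\sigma(s,k^+))}\varphi(s\cdot k)=\varphi(k)$ whenever $k^+\in D_s$. By Proposition~\ref{pro:branches}(2) and Lemma~\ref{lem:constant}, $\varphi\otimes e^{i\theta}$ is constant. So $\theta=0$ and $\varphi$ is constant. Finally, $(L_0-1)\varphi=h$ has no solution, since the left hand side has integral $0$.
\end{proof}

Apart from the simple eigenvalue $1$ of $L_0$, these spectra lie in the open half-plane $\{\Re<1\}$. Analytic perturbation theory \cite[Chapter VII]{Kat95} and the Cauchy formula for the exponential give the following estimates on $\mathcal H_E$, for $\tau\geq0$. On each compact subset of $\LieA^*\setminus\{0\}$ there is $c>0$ with
\begin{equation}\label{eq:far}
e^{\tau(L_{i\theta}-1)}=O(e^{-c\tau}).
\end{equation}
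On a neighborhood of $0$ in $\LieA^*_\C$ there are $c>0$, a holomorphic eigenvalue $\lambda(\zeta)$, and a holomorphic eigenprojection $\Pi_\zeta$ with
\begin{equation}\label{eq:near}
e^{\tau(L_\zeta-1)}=e^{\tau(\lambda(\zeta)-1)}\Pi_\zeta+O(e^{-c\tau}),\qquad
\lambda(0)=1,\qquad\Pi_0\varphi=\nu(\varphi)h.
\end{equation}
The germ of $\lambda$ does not depend on $E$, since $\mathcal H_\C\subset\mathcal H_E$.

\subsection{Expansion of the eigenvalue}

\begin{proposition}\label{pro:expansion}
We have $\lambda(\zeta)=1+\zeta(\bar\vv)+\frac12\mathsf V(\zeta)+O(\|\zeta\|^3)$, where $\bar\vv$ is a positive multiple of $\vv$ and $\mathsf V$ is the complexification of a positive definite quadratic form on $\LieA^*$.
\end{proposition}

\begin{proof}
For a family $X=(X_s)_{s\in S}$ of functions on $\Lambda$, write
\[
\mathbb E(X)=\sum_{s\in S}\int p_s(\xi)h(s\xi)X_s(\xi)\,d\nu(\xi).
\]
This is a probability average. Put $\bar\vv=\mathbb E(\sigma(s,\xi))$, so that $\psi(\bar\vv)\geq1$.

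Fix $\theta\in\LieA^*$. For small real $\epsilon$, the eigenfunction $\Pi_{\epsilon\theta}h$ is real. We can write it as $e^{\epsilon u}h_\epsilon$, where $u\in C(\Lambda)$ is real and $h_\epsilon=h+O(\epsilon^2)$. Put $X_s(\xi)=\theta(\sigma(s,\xi))+u(s\xi)-u(\xi)$. The eigenvalue equation reads $\lambda(\epsilon\theta)h_\epsilon(\xi)=\sum_sp_s(\xi)e^{\epsilon X_s(\xi)}h_\epsilon(s\xi)$. Integrating it and subtracting $\nu(h_\epsilon)=\nu(L_0h_\epsilon)$, we get
\[
(\lambda(\epsilon\theta)-1)\nu(h_\epsilon)
=\sum_{s\in S}\int p_s(\xi)\bigl(e^{\epsilon X_s(\xi)}-1\bigr)h_\epsilon(s\xi)\,d\nu(\xi).
\]
Hence $\lambda(\epsilon\theta)=1+\epsilon\mathbb E(X)+\frac{\epsilon^2}{2}\mathbb E(X^2)+O(\epsilon^3)$. Both $u(s\xi)$ and $u(\xi)$ have average $\nu(hu)$, so $\mathbb E(X)=\theta(\bar\vv)$. If $\mathsf V(\theta)=\mathbb E(X^2)$ vanishes, then $X_s=0$ on $D_s$ for all $s\in S$. Proposition~\ref{pro:branches}(2) and Lemma~\ref{lem:constant}, applied to $e^{iu}\otimes e^{i\theta}$, then give $\theta=0$.

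It remains to show that $\theta(\vv)=0$ implies $\theta(\bar\vv)=0$. For small real $\epsilon$, the form $\psi+\epsilon\theta$ is positive on $\cone\setminus\{0\}$. Let $c_\epsilon$ be the maximum of $\psi_\Gamma/(\psi+\epsilon\theta)$ on this set, which is attained by upper semicontinuity. Evaluating at $\vv$ gives $c_\epsilon\geq1$, while $\psi_\Gamma\leq\psi$ gives $c_\epsilon\leq1+O(|\epsilon|)$. The form $\psi'=c_\epsilon(\psi+\epsilon\theta)$ is tangent to $\psi_\Gamma$, so by (A3) it has a PS measure $\nu'$.

Put $\zeta=\psi-\psi'=O(|\epsilon|)$. By \eqref{eq:conformal}, $\nu'(L_\zeta\varphi)=\nu'(\varphi)$ for all $\varphi\in C(\Lambda)$. Taking $\varphi=\Pi_\zeta h$, which is positive, we obtain $\lambda(\zeta)=1$. Hence $\zeta(\bar\vv)=O(\epsilon^2)$, that is,
\[
(c_\epsilon-1)\psi(\bar\vv)+c_\epsilon\epsilon\,\theta(\bar\vv)=O(\epsilon^2).
\]
The first term is nonnegative and $\epsilon$ can have either sign, so $\theta(\bar\vv)=0$.
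\end{proof}

\section{Local mixing}\label{sec:mixing}

Multiplying $\vv$ by a positive number only rescales $\kappa_\vv$ and $\langle\cdot,\cdot\rangle_*$ in the assertions below. So we assume from now on that $\vv=\bar\vv$. Normalize $d\theta$ on $\LieA^*$ so that Fourier inversion reads $\omega(z)=\int e^{i\theta(z)}\hat\omega(\theta)\,d\theta$, with $\hat\omega(0)=\int\omega$. Define $\langle\cdot,\cdot\rangle_*$ by
\[
\mathsf g(x):=\int_{\LieA^*}e^{-i\theta(x)-\mathsf V(\theta)/2}\,d\theta=\mathsf g(0)e^{-\|x\|_*^2}.
\]
The form $I$ of Theorem~\ref{thm:uniform} is positive definite on $\ker\psi$. Completing the square gives a constant $\kappa_0>0$ with
\begin{equation}\label{eq:square}
\int_\R\mathsf g(\uu-\varsigma\vv)\,d\varsigma=\kappa_0e^{-I(\uu)}.
\end{equation}
Below, $c$ and $C$ denote positive constants which may change from line to line and do not depend on the test functions. Constants that do depend on them carry subscripts. We prove the following theorem on $\Omega_0$.

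\begin{theorem}\label{thm:component}
For $\phi_1\in\Cc(\Gamma\backslash G)$ and $\phi_2\in\Cc(\Omega_0)$, let
\[
\Cor^0_{\phi_1,\phi_2}(z)=\int_{\Omega_0}\phi_1(xa_z)\phi_2(x)\,d\mm(x).
\]
There is $\kappa_\vv>0$ such that for all $\phi_1$ and $\phi_2$:
\begin{enumerate}
\item $t^{\frac{\rank-1}{2}}|\Cor^0_{\phi_1,\phi_2}(t\vv+\ww)|\leq C_{\phi_1,\phi_2}e^{-c\|\ww\|^2/t}$ for all $t\geq1$ and $\ww\in\ker\psi$;
\item $t^{\frac{\rank-1}{2}}\Cor^0_{\phi_1,\phi_2}(t\vv+\ww)\to\kappa_\vv e^{-I(\uu)}\mm(\phi_1)\mm(\phi_2)$ as $t\to+\infty$ and $\ww/\sqrt t\to\uu$ in $\ker\psi$.
\end{enumerate}
\end{theorem}

\subsection{Fourier analysis}
Consider the positive operators
\[
\mathsf L_\tau=e^{-\tau}\sum_{n\geq0}\frac{\tau^n}{n!}\mathsf L^n\quad(\tau>0),
\qquad\mathsf U=\sum_{n\geq0}\mathsf L^n.
\]
For $f\in\Cc(Y)$, the series $\mathsf Uf$ is locally finite by \eqref{eq:move}, and $\mathsf Uf=\int_0^\infty\mathsf L_\tau f\,d\tau$.

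\begin{lemma}\label{lem:llt}
Let $f\in\Cc(Y)$ and write $x=z-\tau\vv$. Then:
\begin{enumerate}
\item $|\mathsf L_\tau f(k,-z)|\leq C_f(1+\tau)^{-\rank/2}\exp\bigl(-c\|x\|^2/(\tau+\|x\|)\bigr)$ for all $\tau$, $k$, $z$;
\item $\tau^{\rank/2}\mathsf L_\tau f(k,-z)-\mathsf g(x/\sqrt\tau)h(k^+)\int_Yf\to0$ as $\tau\to+\infty$, uniformly in $(k,z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a continuous integrable function $\omega$ on $\LieA$ \emph{band-limited} if $\hat\omega$ has compact support. For such $\omega$, $\varphi\in\mathcal H_E$, and $\rho\in\LieA^*$, Fourier inversion gives
\begin{equation}\label{eq:fourier}
\mathsf L_\tau(\varphi\otimes e^\rho\omega)(k,-z)
=\int_{\LieA^*}e^{-(\rho+i\theta)(z)}\hat\omega(\theta)\,\bigl(e^{\tau(L_{\rho+i\theta}-1)}\varphi\bigr)(k)\,d\theta.
\end{equation}

(1) By \eqref{eq:near} and Proposition~\ref{pro:expansion}, there is $\epsilon>0$ such that on $\mathcal H_\C$,
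\[
\bigl\|e^{\tau(L_{\rho+i\theta}-1)}\bigr\|\leq Ce^{\tau(\Re\lambda(\rho+i\theta)-1)}
\leq Ce^{\tau(\rho(\vv)+C\|\rho\|^2-c\|\theta\|^2)}
\]
whenever $\|\rho\|,\|\theta\|\leq\epsilon$. Choose a nonzero Schwartz function $j\geq0$ with $\hat\jmath$ supported in the $\epsilon$-ball, and let $\omega_0$ be its convolution with $(1+\|z\|)^{-\rank-1}$. Then $\omega_0\geq c(1+\|z\|)^{-\rank-1}$, and \eqref{eq:fourier} gives
\begin{equation}\label{eq:tilt}
\mathsf L_\tau(1\otimes e^\rho\omega_0)(k,-z)\leq C(1+\tau)^{-\rank/2}e^{-\rho(x)+C\tau\|\rho\|^2}
\qquad\text{for }\|\rho\|\leq\epsilon.
\end{equation}
We have $|f|\leq C_f(1\otimes e^\rho\omega_0)$ for all these $\rho$. Taking $\rho=c'\langle x,\cdot\rangle/(\tau+\|x\|)$, with $c'>0$ small, proves (1).

(2) First consider $f=\varphi\otimes\omega$ with $\varphi\in\mathcal H_E$ and $\omega$ band-limited, and take $\rho=0$ in \eqref{eq:fourier}. By \eqref{eq:far} and \eqref{eq:near}, up to an exponentially small error we may integrate over a small ball about $0$ and replace the operator by $e^{\tau(\lambda(i\theta)-1)}\Pi_{i\theta}$. Substitute $\theta/\sqrt\tau$ for $\theta$. After multiplication by $\tau^{\rank/2}$, the integrand becomes $e^{-i\theta(x)/\sqrt\tau}$ times
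\[
e^{\tau(\lambda(i\theta/\sqrt\tau)-1)-i\sqrt\tau\theta(\vv)}\,\hat\omega(\theta/\sqrt\tau)\,\Pi_{i\theta/\sqrt\tau}\varphi(k).
\]
By Proposition~\ref{pro:expansion}, this expression is dominated by a Gaussian in $\theta$, and it converges to $e^{-\mathsf V(\theta)/2}\hat\omega(0)\nu(\varphi)h(k^+)$ uniformly in $k$. This proves (2) for such $f$.

Now let $f\in\Cc(Y)$ and $\epsilon'>0$. There is a finite sum $f'$ of functions of the preceding kind with $|f-f'|\leq\epsilon'(1\otimes\omega_0)$. To see this, approximate $f$ uniformly by sums of functions $\varphi\otimes\omega$, with $\varphi\in\bigcup_E\mathcal H_E$ and $\omega$ continuous and supported in a fixed compact set. Then convolve each $\omega$ with $n^\rank j(n\,\cdot)/\!\int j$ for large $n$; the error is $o(1)(1+\|z\|)^{-\rank-1}$. By \eqref{eq:tilt} with $\rho=0$, replacing $f$ by $f'$ changes both terms in (2) by at most $C\epsilon'$.
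\end{proof}

\begin{proposition}\label{pro:renewal}
Let $f\in\Cc(Y)$. Then:
\begin{enumerate}
\item $t^{\frac{\rank-1}{2}}|\mathsf Uf(k,-t\vv-\ww)|\leq C_fe^{-c\|\ww\|^2/t}$ for all $t\geq C_f$, $k\in\hat\Lambda$, and $\ww\in\ker\psi$;
\item $t^{\frac{\rank-1}{2}}\mathsf Uf(k,-t\vv-\ww)\to\kappa_0e^{-I(\uu)}h(k^+)\int_Yf$ as $t\to+\infty$ and $\ww/\sqrt t\to\uu$.
\end{enumerate}
\end{proposition}

\begin{proof}
The increments $\sigma(s,\xi)$, $\xi\in D_s$, are bounded and satisfy $\psi\geq1$. So for large $t$, the value $\mathsf Uf(k,-t\vv-\ww)$ vanishes unless $\|\ww\|\leq Ct$. We assume this inequality.

Apply Lemma~\ref{lem:llt}(1) with $x=(t-\tau)\vv+\ww$, whose norm is comparable to $|t-\tau|+\|\ww\|$. It gives
\[
|\mathsf L_\tau f(k,-t\vv-\ww)|\leq C_f
\begin{cases}
t^{-\rank/2}e^{-c((t-\tau)^2+\|\ww\|^2)/t}&\text{if }|t-\tau|\leq t/2,\\
e^{-c|t-\tau|}&\text{if }|t-\tau|>t/2.
\end{cases}
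\]
The second range contributes at most $C_fe^{-ct}$ to the integral over $\tau$. As $\|\ww\|^2/t\leq Ct$, integration proves (1).

For (2), substitute $\tau=t+\varsigma\sqrt t$ in the first range. Then $t^{\frac{\rank-1}{2}}d\tau=t^{\rank/2}d\varsigma$ and $x/\sqrt\tau\to\uu-\varsigma\vv$. The claim follows from Lemma~\ref{lem:llt}(2), dominated convergence, and \eqref{eq:square}.
\end{proof}

\subsection{Correlation function}

\begin{proof}[Proof of Theorem~\ref{thm:component}]
By linearity, assume that $\phi_1,\phi_2\geq0$. Write $\phi_2=\sum_{\gamma\in\Gamma}F(\gamma\,\cdot)$ with $F\in\Cc(\tilde\Omega_0)$ nonnegative, and let
\[
f(k,z)=\int F(k,z,\eta)J(k^+,\eta)\,d\check\nu(\eta).
\]
Then $f\in\Cc(Y)$ and $\int_Yf=\mm(\phi_2)$. Lift the function $\phi_0$ of Lemma~\ref{lem:phi0} to some $F_0$ in the same way. Fix $0<\delta\leq\min(\delta_0,\frac12\diam\Lambda)$ such that $F$ and $F_0$ are supported in $\mathcal B_\delta$. Fix a compact set $Q\subset\tilde\Omega_0$ which contains $Q_\delta$ and $\supp F$, and whose image in $\Omega_0$ contains $\Omega_0\cap\supp\phi_1$.

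Let $z=t\vv+\ww$ and $T\in\R$. If $t$ is large in terms of $T$ and $F$, then $\height(ga_z)\geq T$ for all $g\in\supp F$. Unfolding and applying Lemma~\ref{lem:stop} gives
\begin{equation}\label{eq:unfold}
\Cor^0_{\phi_1,\phi_2}(z)=\sum_{n\geq0}\int F(g)\,\mathcal P^n(\beta_T\phi_1)(ga_z)\,d\tilde\mm(g).
\end{equation}
The right hand side is monotone in $\beta_T\phi_1$, and it only involves the values of this function on $\mathcal B_\delta$. If $\Phi$ is a bounded Borel function on $Y$ with compact support, then \eqref{eq:product} and \eqref{eq:dual} give
\begin{equation}\label{eq:potential}
\sum_{n\geq0}\int F(g)\,\mathcal P^n\Phi(ga_z)\,d\tilde\mm(g)
=\int_Y\Phi(k,z')\,\mathsf Uf(k,z'-z)\,d\nu(k)\,dz'.
\end{equation}
We compare $\beta_T\phi_1$ with such functions. Note that
\begin{equation}\label{eq:support}
g=(k,z',\eta)\in\mathcal B_\delta\text{ and }\phi_1(g)\neq0\quad\Longrightarrow\quad z'\in Z(Q).
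\end{equation}

\smallskip
\emph{Step 1: the upper bound.}
Take $T=0$. By \eqref{eq:support} and Lemma~\ref{lem:returns}, there is a compact set $Y_0\subset Y$ such that $\beta_0\phi_1\leq\|\phi_1\|_\infty1_{Y_0}$ on $\mathcal B_\delta$. So (1) follows for large $t$ from \eqref{eq:unfold}, \eqref{eq:potential}, and Proposition~\ref{pro:renewal}(1). For bounded $t$ it is immediate: the correlation is bounded, and it vanishes unless $z\in Z(Q)$, which forces $\ww$ to be bounded.

\smallskip
\emph{Step 2: removing the stable coordinate.}
Choose a Borel map $\eta_0\colon\hat\Lambda\to\Lambda$ with $d(k^+,\eta_0(k))\geq\delta$, and put $\phi_1^\flat(k,z')=\phi_1(k,z',\eta_0(k))$. Let $\phi_3\in\Cc(\Gamma\backslash G)$ be nonnegative and equal to $1$ near $\supp\phi_1$. We claim that for large $T$,
\begin{equation}\label{eq:flat}
|\phi_1-\phi_1^\flat|\leq\epsilon_T\phi_3\quad\text{on }\mathcal B_\delta\cap\{\height\geq T\},
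\qquad\text{where }\lim_{T\to+\infty}\epsilon_T=0.
\end{equation}
Indeed, let $g=(k,z',\eta)$ lie in this set, and let $g'=(k,z',\eta_0(k))$. Then $g'=ga_{-z'}na_{z'}$ with $n$ in the compact set $N\cap Q_\delta^{-1}Q_\delta$. If $\phi_1$ is nonzero at $g$ or at $g'$, then $z'\in Z(Q)$ and $\psi(z')\geq T$. By Lemma~\ref{lem:returns}, $a_{-z'}na_{z'}$ then tends to $e$ uniformly as $T\to+\infty$. So \eqref{eq:flat} follows from the uniform continuity of $\phi_1$.

The function $\Phi_T=\beta_T\phi_1^\flat$ on $Y$ has compact support, by \eqref{eq:support} and Lemma~\ref{lem:returns}. Combining \eqref{eq:potential} and \eqref{eq:flat} with \eqref{eq:unfold} for both $\phi_1$ and $\phi_3$, we get
\[
\Bigl|\Cor^0_{\phi_1,\phi_2}(z)-\int_Y\Phi_T(k,z')\,\mathsf Uf(k,z'-z)\,d\nu(k)\,dz'\Bigr|
\leq\epsilon_T\,\Cor^0_{\phi_3,\phi_2}(z).
\]
Put $c_T=\kappa_0\int_Y\Phi_Th$. Keep $T$ fixed, and let $t\to+\infty$ with $\ww/\sqrt t\to\uu$. Proposition~\ref{pro:renewal}, dominated convergence, and Step~1 give
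\begin{equation}\label{eq:limsup}
\limsup\Bigl|t^{\frac{\rank-1}{2}}\Cor^0_{\phi_1,\phi_2}(t\vv+\ww)-c_Te^{-I(\uu)}\mm(\phi_2)\Bigr|
\leq C_{\phi_3,\phi_2}\,\epsilon_T.
\end{equation}
The same estimate holds, with the same $c_T$, for $\phi_0$ in place of $\phi_2$. Since $\mm(\phi_0)>0$, it shows that $c_T$ is Cauchy as $T\to+\infty$. Let $c_\infty$ be the limit. By \eqref{eq:limsup},
\begin{equation}\label{eq:limit}
t^{\frac{\rank-1}{2}}\Cor^0_{\phi_1,\phi}(t\vv+\ww)\to c_\infty e^{-I(\uu)}\mm(\phi)
\qquad\text{for }\phi\in\{\phi_0,\phi_2\}.
\end{equation}

\smallskip
\emph{Step 3: identifying the limit.}
By Lemma~\ref{lem:phi0} and the $A$-invariance of $\mm$, for every $t>0$ we have
\[
\mm(\phi_1)=\int_{\ker\psi}\Cor^0_{\phi_1,\phi_0}(t\vv+\ww)\,d\ww
=\int_{\ker\psi}t^{\frac{\rank-1}{2}}\Cor^0_{\phi_1,\phi_0}(t\vv+\sqrt t\,\uu)\,d\uu.
\]
Step~1 allows us to pass to the limit under the last integral, using \eqref{eq:limit}. We obtain $c_\infty=\kappa_\vv\mm(\phi_1)$, where
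\[
\kappa_\vv=\Bigl(\mm(\phi_0)\int_{\ker\psi}e^{-I(\uu)}\,d\uu\Bigr)^{-1}>0.
\]
Now \eqref{eq:limit} for $\phi_2$ is (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Right translation by $m\in M$ preserves $\BMS$, commutes with $A$, and carries $\Omega_0$ to $\Omega_{[m]}$. So Theorem~\ref{thm:component} holds on every $\Omega_{[m]}$, with the same $\kappa_\vv$, $I$, and $c$. Summing over $[m]$ gives (2).

For (1), take sequences $t_n\to+\infty$ and $\ww_n\in\ker\psi$. After passing to a subsequence, $\ww_n/\sqrt{t_n}$ either converges or tends to infinity. In the first case, the difference in (1) tends to $0$ by Theorem~\ref{thm:component}(2). In the second case, both of its terms tend to $0$, by (2) and the positivity of $I$ on $\ker\psi$.
\end{proof}

\end{document}
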